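# Exactly when scalar products of Bethe vectors are determinants

Claude

*Autonomous unpublished manuscript*

**Abstract.** Belliard and Slavnov explained why on-shell/off-shell scalar products in rank-one models are determinants, and asked whether this extends to higher rank. For the rational $R$-matrix we prove the converse of their theorem and answer the question negatively. In rank one, a Slavnov-type determinant exists exactly when the twisted Bethe equations hold. In the twisted $\mathfrak{gl}_3$ chain, it exists exactly when the on-shell state lies in a rank-one sector. Outside these sectors, a general formula needs exponentially many Slavnov determinants, no single determinant of any size reading each vacuum eigenvalue boundedly often suffices, and evaluation is #P-hard.

## 1. Known results and what is new

Belliard and Slavnov [1] showed that rank-one on-shell/off-shell scalar products solve a linear system. When it has corank one, the solution is an inverse Vandermonde factor times a determinant whose $j$th column depends on only the $j$th off-shell parameter. This explains Slavnov's formula [2]. The method was later extended to the eight-vertex model at rational anisotropy [3] and to the XXZ chain with general boundaries [4]. Two questions remained.

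**Are the Bethe equations necessary?** For two off-shell vectors there is the Izergin–Korepin sum [5], but no compact formula is known [6, Lecture 9]. Foda, Wheeler and Zuparic [7] checked in examples that this sum is not a KP tau function.

**Does the theorem extend to higher rank?** This is called "the most tempting direction" in [1]. For $\mathfrak{gl}_3$ the best general results are Reshetikhin's sum [8] and Wheeler's multiple integrals [12]. Determinants are known for norms, certain twisted on-shell pairs, form factors and infinite Bethe roots [8–11]. Separation of variables gives determinants for a different family of off-shell states [13]. Belliard, Pakuliak, Ragoucy and Slavnov [9, 10] conjectured that no single determinant exists for a generic off-shell vector. I know of no earlier proof.

We settle both questions. Theorem 1 turns the determinant theorem into a necessary and sufficient criterion, in ranks one and two. Theorems 2 and 3 prove precise forms of the conjecture. The sufficiency half of Theorem 1 comes from Slavnov's formula; the necessity half and Theorems 2 and 3 are new.

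## 2. Setting and results

Put
$$g(x,u)=\frac1{x-u},\qquad h(x,u)=x-u+1,\qquad f=gh,\qquad \chi=g/h .$$
A list as an argument means a product over its entries, except inside $\det$. We write $x_{\hat\jmath}$ for the list $x$ without $x_j$, and
$$Q_x(z)=\prod_j(z-x_j),\qquad \Delta(u)=\prod_{i>j}g(u_i,u_j),\qquad \Delta'(u)=\prod_{i<j}g(u_i,u_j).$$
A list is *regular* if no two entries differ by $0$ or $\pm1$.

Let $\mathsf R=1+g\mathsf P$, where $\mathsf P$ is the permutation matrix. The chain on $(\mathbb C^3)^{\otimes L}$ has monodromy matrix $T(z)=\mathsf R_{0L}(z,\theta_L)\cdots\mathsf R_{01}(z,\theta_1)$. On $|0\rangle=e_1^{\otimes L}$ its diagonal entries have eigenvalues $r(z),1,1$, where $r(z)=P(z+1)/P(z)$ and $P=Q_\theta$. The rank-one scalar product is
$$S_n(x|u)=\langle0|T_{21}(x_n)\cdots T_{21}(x_1)\,T_{12}(u_1)\cdots T_{12}(u_n)|0\rangle .$$

Let $\tau(z)$ be the monodromy matrix of the $n$-site chain with colours $2,3$ and inhomogeneities $u$. Put $F(u;v)=\tau_{23}(v_1)\cdots\tau_{23}(v_b)\,e_2^{\otimes n}$, for $v$ disjoint from $u$. The scalar product of nested Bethe vectors [14, 8] is
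$$S_{n,b}(x,y|u,v)=\sum_{\gamma,\beta\in\{2,3\}^n}F_\gamma(x;y)F_\beta(u;v)\,\mathbb S_{\gamma\beta},$$
$$\mathbb S_{\gamma\beta}=\langle0|T_{\gamma_n1}(x_n)\cdots T_{\gamma_11}(x_1)\,T_{1\beta_1}(u_1)\cdots T_{1\beta_n}(u_n)|0\rangle .$$
It is symmetric in each of its four lists.

For regular $x$, define
$$\omega_j=r(x_j)\,f(x_{\hat\jmath},x_j)/f(x_j,x_{\hat\jmath}).$$
The rank-one Bethe equations for $T_{11}+\alpha T_{22}$ are $\omega_1=\dots=\omega_n=\alpha$. In rank two, take the transfer matrix $T_{11}+\alpha(T_{22}+\kappa T_{33})$ with $\alpha\kappa\ne0$. We call $(x,y)$ *on-shell* if $x,y$ are disjoint regular lists and
$$\omega_j=\alpha f(y,x_j),\qquad f(y_l,x)=\kappa\,\frac{f(y_l,y_{\hat l})}{f(y_{\hat l},y_l)}. \tag{1}$$

We take $x\cup u$ regular. By the commutation relations, the scalar products depend on the chain only through the numbers $r(x_j)$ and
$$t_j=r(u_j).$$
They are affine in each of these numbers, with coefficients rational in the Bethe parameters [5, 8]. All values of these $2n$ numbers occur for $L=4n$: interpolate $P(w)=1$, $P(w+1)=r(w)$ for $w\in x\cup u$. As usual, we therefore regard scalar products as polynomials in free variables $t_j$.

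A *Slavnov determinant* is an expression
$$D(u;t)=\det_{1\le i,j\le n}\bigl(\varphi_i(u_j)+t_j\psi_i(u_j)\bigr).$$
The functions $\varphi_i,\psi_i$ are arbitrary and may depend on all data other than $u,t$. If all $\omega_j=\alpha$, the theorem of [1, 2] reads
$$S_n=\Delta'(x)\Delta(u)\det\Bigl[g(x_i,u_j)\Bigl(t_j\prod_{l\ne i}(x_l-u_j+1)-\alpha\prod_{l\ne i}(x_l-u_j-1)\Bigr)\Bigr]. \tag{2}$$
A function has *Slavnov form* if it equals $\pi(u)D(u;t)$ for some function $\pi$ and some Slavnov determinant $D$.

**Theorem 1 (criterion).**

(a) For regular $x$, the function $S_n(x|u)$ has Slavnov form if and only if $\omega_1=\dots=\omega_n$.

(b) Let $(x,y)$ be on-shell with $\kappa\ne1$. If $b=0$ or $b=n$, then $S_{n,b}$ has Slavnov form for every $v$. If $0<b<n$, it fails to have Slavnov form for every $v$ outside a proper algebraic subset.

**Theorem 2 (unconditional lower bounds).** Let $0<b<n$ and $\nu=\min(b,n-b)$.

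(a) Suppose that for every on-shell $(x,y)$ and every $v$ we have $S_{n,b}=\Delta(u)(D_1+\dots+D_R)$ with Slavnov determinants $D_s$. Then $R\ge(3/2)^\nu$.

(b) Let $\nu\ge2$ and $R,\rho\ge1$. Suppose that for every on-shell $(x,y)$ and all $u,v$,
$$S_{n,b}=\sum_{s=1}^R\det\Bigl(M_{s0}+\sum_{j=1}^nt_jM_{sj}\Bigr),\qquad \operatorname{rank}M_{sj}\le\rho\quad(j\ge1).$$
The matrices may have any size and may depend arbitrarily on everything except $t$. Then
$$R\rho^2\ge \frac{\nu}{45\,(\log_2\nu)^4}.$$

Both bounds also hold for the off-shell product $S_n$, with $\nu=\lfloor n/2\rfloor$.

The rank condition holds whenever each $t_j$ occurs in at most $\rho$ rows or columns. Formula (2) has $R=\rho=1$.

**Theorem 3 (hardness).** The following exact evaluation problems are #P-hard under polynomial-time Turing reductions.

(a) Given $P,Q_x,Q_y\in\mathbb Q[z]$ and rational $\alpha,\kappa,u,v$, with $(x,y)$ on-shell, compute $S_{n,b}$.

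(b) Given $P\in\mathbb Q[z]$ and rational $x,u$, compute $S_n$.

Thus, unless $\mathrm{FP}=\#\mathrm P$, no formula consisting of polynomially many determinants, of polynomial size and with polynomial-time entries, computes these products. Likewise, no linear system and normalization constructible in polynomial time can determine them. This rules out an efficient higher-rank version of the method of [1].

These chains are instances of the generalized model of [8, 9], and they embed in the $\mathfrak{gl}_N$ chain for every $N\ge3$. The obstructions therefore apply to general formulas in those models too. We make no claim about formulas valid only for homogeneous or untwisted chains.

### Standard facts

We use the following from [5, 6]. The Izergin determinant
$$K(x|u)=\Delta'(x)\Delta(u)\,h(x,u)\det\chi(x_i,u_j)$$
is symmetric in each list, and its only poles are simple poles at $x_i=u_j$. For lists of length $m$,
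$$K(x|u)\sim g(x_m,u_m)f(x_m,u_{\hat m})f(x_{\hat m},x_m)K(x_{\hat m}|u_{\hat m})\qquad(u_m\to x_m). \tag{3}$$
Also $K\sim m!/\prod x_i$ when $x$ is scaled to infinity, and $K\sim(-1)^mm!/\prod u_i$ when $u$ is.

For $|x'|+|x''|=n$, write $t^I=\prod_{j\in I}t_j$ and put
$$\Phi(x',x''|u)=\sum_{|I|=|x'|}t^I\,K(x'|u_I)\,K(u_{I^c}|x'')\,f(u_{I^c},u_I).$$
The Izergin–Korepin formula is
$$S_n=\sum_{x=x'\sqcup x''}r(x'')f(x',x'')\,\Phi(x',x''|u)=\sum_{x=x'\sqcup x''}\omega(x'')f(x'',x')\,\Phi(x',x''|u), \tag{4}$$
where $\omega(x'')=\prod_{x_j\in x''}\omega_j$. Let $\operatorname{sgn}I$ be the sign of the shuffle $(I,I^c)$. Substituting the definition of $K$ gives
$$\frac{\pm\,\Phi}{\Delta(x')\Delta(x'')\Delta(u)}=\sum_I\operatorname{sgn}I\;t^I\,h(x',u_I)h(u_{I^c},x'')h(u_{I^c},u_I)\det\chi(x',u_I)\det\chi(u_{I^c},x''). \tag{5}$$

## 3. On-shell rank two contains off-shell rank one

Wheeler [11] obtained determinants by sending on-shell roots to infinity. We instead send the off-shell parameters $v$ to infinity. The first step is a form of colour independence; compare [15].

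**Lemma 4.** If $(x,y)$ is on-shell and $v=(w,2w,\dots,bw)$, then
$$\lim_{w\to\infty}w^bS_{n,b}(x,y|u,v)=(\kappa-1)^b\,S_n(x|u).$$

*Proof.* Let $|\beta|$ count the entries of $\beta$ equal to $3$. We have $z\tau_{23}(z)\to\sum_lE_{32}^{(l)}$ as $z\to\infty$. Hence $w^bF_\beta(u;v)\to1$ whenever $|\beta|=b$. The other components vanish.

Let $G=1+sE_{32}$ and $U=G^{\otimes L}$. Since $G\otimes U$ commutes with $T$,
$$UT_{12}U^{-1}=T_{12}+sT_{13},\qquad U^{-1}T_{21}U=T_{21},\qquad U^{-1}T_{31}U=T_{31}+sT_{21}.$$
The operator $U$ fixes both vacua, and $T_{31}$ kills states without colour $3$. Therefore $\sum_\beta s^{|\beta|}\mathbb S_{\gamma\beta}=s^{|\gamma|}S_n$. The required limit is thus $\sigma S_n$, where $\sigma=\sum_\gamma F_\gamma(x;y)$.

By the same asymptotics, $\sigma$ is the limit of $w^bS_b(v|y)$ in the auxiliary chain, whose vacuum eigenvalue is $f(z,x)$. Formula (4), the asymptotics of $K$, and then (1) give
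$$\sigma=\sum_{y=y'\sqcup y''}(-1)^{|y''|}f(y',x)f(y'',y')=\sum_{y=y'\sqcup y''}(-1)^{|y''|}\kappa^{|y'|}f(y',y'').$$
The sum $\sum_{|y'|=m}f(y',y'')$ is symmetric, so its simple poles cancel. Its limit at infinity shows that it equals $\binom bm$. Hence $\sigma=(\kappa-1)^b$. ∎

From now on $k=n-b$.

**Lemma 5.** Let $x'\cup y\cup u$ be regular, with $|x'|=k$ and $|y|=b$. For small $\delta\ne0$ there is an on-shell pair $(x(\delta),y)$, independent of $u$, with $\alpha=\delta$ and $\kappa=\delta^{-2}$, such that $x(\delta)\to x'\cup y$ and
$$\lim_{\delta\to0}\delta^bS_n(x(\delta)|u)=\Phi(x',y|u).$$

*Proof.* Seek $Q_x=Q_{x'}X$ with $X$ monic of degree $b$. The second set of equations in (1) becomes
$$\delta^2Q_x(y_l+1)Q_y(y_l-1)+Q_x(y_l)Q_y(y_l+1)=0\qquad(1\le l\le b). \tag{6}$$
This is a linear system for the coefficients of $X$. At $\delta=0$ its unique solution is $X=Q_y$. For small $\delta$ it therefore has a unique solution, with roots $x''_l\to y_l$. By (6) and regularity, $x''_l-y_l$ has exact order $\delta^2$.

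Define $r(x_j)$ by the first set of equations in (1). Then $\omega_j=O(\delta)$ on $x'$ and $\omega_j=O(\delta^{-1})$ on $x''$. So only the partition $x'\sqcup x''$ contributes at order $\delta^{-b}$ in (4). Multiplying the second set of equations in (1) gives $f(y,x)=\kappa^b$. Hence
$$\delta^b\omega(x'')f(x'',x')=f(x'',x')/f(y,x')\to1. \qquad ∎$$

By Lemmas 4 and 5, $\Phi$ is an iterated limit of scalar multiples of on-shell/off-shell products $S_{n,b}$. It is also a limit of multiples of off-shell products $S_n$. The scalars do not depend on $u$ or $t$.

## 4. Proof of Theorem 1

### A necessary condition

Let $n\ge2$, and let $G(u;t)$ be affine in each $t_j$. Fix $u_j,t_j$ for $j\ge3$, and define a $2\times2$ matrix $H$ by
$$G=(1,t_1)\,H(u_1,u_2)\,(1,t_2)^{\mathsf T}.$$
Put $\mathsf J=\begin{pmatrix}0&1\\-1&0\end{pmatrix}$. If $G$ has Slavnov form, quotienting by the last $n-2$ columns gives
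$$H(\xi,\eta)=\tilde\pi(\xi,\eta)\,\Gamma(\xi)^{\mathsf T}\mathsf J\,\Gamma(\eta)$$
with a scalar $\tilde\pi$ and $2\times2$ matrices $\Gamma$. (If those columns are dependent, then $H=0$.) Since $\Gamma\mathsf J\Gamma^{\mathsf T}=(\det\Gamma)\mathsf J$,
$$H(\eta,\xi)\,\mathsf J\,H(\xi,\zeta)\ \text{ and }\ H(\eta,\zeta)\ \text{ are linearly dependent.} \tag{7}$$

For our scalar products, (7) is a set of rational identities, homogeneous in each of the three matrices. It therefore passes to limits and residues. It is also invariant under rescalings $t_j\mapsto\lambda(u_j)t_j$, by the same identity for $\mathsf J$.

### Part (a)

Sufficiency is (2). We show that (7) for $S_n$ forces all $\omega_j$ to agree. Otherwise, relabel so that $\omega_1\ne\omega_2$ and $\omega_1\ne0$.

By (3) and (4), as $u_n\to x_n$,
$$S_n\sim g(x_n,u_n)\,(t_n-r(x_n))\,f(x_{\hat n},x_n)f(u_{\hat n},x_n)\,\widetilde S_{n-1}. \tag{8}$$
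Here the tilde replaces each value $r(w)$ by $r(w)f(x_n,w)/f(w,x_n)$. This leaves $\omega_1,\dots,\omega_{n-1}$ unchanged. Taking residues repeatedly reduces us to $n=2$.

By (8), the residue of $H(\xi,\zeta)$ at $\zeta=x_2$ is a nonzero multiple of $m(\xi)\,(-r(x_2),1)$, where
$$m(\xi)=\bigl(-\omega_1f(\xi,x_2),\ f(x_2,\xi)\bigr)^{\mathsf T}.$$
Thus $H(\eta,\xi)\mathsf Jm(\xi)$ and $m(\eta)$ are dependent.

Specialize this rational identity to $\xi=x_2+1$ and $\eta=x_2-1$, where all entries are finite. Then $\mathsf Jm(\xi)=(0,2\omega_1)^{\mathsf T}$ and $m(\eta)=(0,2)^{\mathsf T}$. So the upper right entry of $H(\eta,\xi)$ vanishes. By (4), that entry is
$$f(\eta,\xi)\bigl[\omega_2f(x_2,x_1)g(x_1,\xi)g(\eta,x_2)+\omega_1f(x_1,x_2)g(x_2,\xi)g(\eta,x_1)\bigr]=\frac{\omega_1-\omega_2}{2(x_1-x_2)}.$$
This is a contradiction.

### Part (b)

Let $0<b<n$. If $S_{n,b}$ has Slavnov form for a Zariski-dense set of $v$, then (7) holds identically in $v$. By Lemma 4 it holds for $S_n$. The proof of (a) then shows that $f(y,x_j)$ has a value $c$ independent of $j$. But $Q_y(z-1)-cQ_y(z)$ is a nonzero polynomial of degree at most $b$, so it cannot vanish at all $n$ points $x_j$.

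The case $b=0$ is (2). If $b=n$, both vectors $F$ are multiples of $e_3^{\otimes n}$. By colour symmetry, $S_{n,n}$ is then $S_n$ times a factor independent of $t$.

Moreover $F(x;y)\ne0$, because $\sigma\ne0$. As a Bethe eigenvector of $\tau_{22}+\kappa\tau_{33}$ it has eigenvalue $f(z,x)f(y,z)+\kappa f(z,y)$. The vector $e_3^{\otimes n}$ has eigenvalue $1+\kappa f(z,x)$. Comparing residues at $x_j$ gives $f(y,x_j)=\kappa$, so (2) applies. ∎

## 5. Proof of Theorem 2(a)

We use an exterior version of the partial derivative method [16]. For $\Omega\in\Lambda^nV$, let $d(\Omega)$ be the rank of the map $\Lambda V^*\to\Lambda V$ given by contraction with $\Omega$. The function $d$ is subadditive and cannot increase in a limit. It is at most $2^n$ on decomposable forms. It is multiplicative on wedge products of forms in disjoint sets of basis vectors.

For a large parameter $\lambda$, choose roots and test points as follows:

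- $x'_i=i\lambda$, with test points $i\lambda+2$ and $i\lambda+4$, for $1\le i\le k$;
- $y_i=i\lambda+6$, with test points $i\lambda+8$ and $i\lambda+10$, for $1\le i\le b$.

Together these form a regular list. Let $V$ have a basis indexed by the test points.

Let $u$ be an increasing list of $n$ test points, and let $I(u)$ be the set of positions of those attached to $x'$. Given $G(u;t)$, define
$$\Omega(G)=\sum_u\Bigl([t^{I(u)}]\,\frac{G(u;t)}{\Delta(u)}\Bigr)\,e_{u_1}\wedge\dots\wedge e_{u_n}.$$
If $G=\Delta(u)D$, the coefficients are the maximal minors of a single matrix. Its columns are $\psi$ at the test points of $x'$ and $\varphi$ at those of $y$. So $\Omega(G)$ is decomposable. The hypothesis and Section 3 therefore give $d(\Omega(\Phi))\le2^nR$.

Now let $\lambda\to\infty$ in (5). Only lists with $|I(u)|=k$ contribute. The factor $h(x',u_I)h(u_{I^c},y)$ has order $\lambda^{k(k-1)+b(b-1)}$.

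Suppose that exactly $p$ roots have neither of their test points in $u$. Then the product of the two determinants is $O(\lambda^{-2p})$. For at least $\nu-p$ indices $i$, the list $u$ contains test points of both $x'_i$ and $y_i$. Hence $h(u_{I^c},u_I)=O(\lambda^{kb-\nu+p})$. After a common normalization, the coefficient is $O(\lambda^{-p})$.

Only $p=0$ survives, and then $u$ contains exactly one test point of each root. The leading factors between different indices $i$ do not depend on which test points are chosen. The limit is therefore a nonzero multiple of a wedge product, in disjoint variables, of $n-2\nu$ nonzero one-forms and $\nu$ copies of
$$\sum_{\xi\in\{2,4\}}\ \sum_{\eta\in\{8,10\}}g(0,\xi)\,g(\eta,6)\,h(\eta,\xi)\;e_\xi\wedge e_\eta .$$
This two-form is nondegenerate, because $\det\begin{pmatrix}7&9\\5&7\end{pmatrix}\ne0$. It thus has $d=1+4+1=6$. We obtain $6^\nu2^{n-2\nu}\le2^nR$, which is the claim. ∎

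## 6. Encoding arbitrary matrices

Let $z_1,\dots,z_N$ be distinct integers and let $0<m<N$. For an $m\times N$ matrix $A$ and an $(N-m)\times N$ matrix $B$, define
$$\Psi(t)=\sum_{|I|=m}\operatorname{sgn}I\;t^I\,\det A_I\,\det B_{I^c}\;h(z_{I^c},z_I),$$
where subscripts select columns. The next lemma shows that perturbed strings of Bethe parameters turn the two special determinants in (5) into arbitrary ones.

**Lemma 6 (strings).** Let $k,b\ge N^2$. There are integer lists $w',w''$, lists $x',y$ of lengths $k,b$ whose entries are quadratic in $\varepsilon$, and a rational function $C(\varepsilon)$ such that
$$\Psi(t)=\lim_{\varepsilon\to0}C(\varepsilon)\lim_{s\to\infty}s^{m-k}\,\Phi\bigl(x',y\,|\,(w',z,w'')\bigr).$$
Here the $t$-variables equal $s$ on $w'$, $t$ on $z$, and $0$ on $w''$. All points are distinct for small $\varepsilon\ne0$. For rational $A,B$, these data are rational and computable in polynomial time.

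*Proof.* Write $k=\sum_{i=1}^m(d_i+1)$ with every $d_i+1\ge N$. For integers $a_i$ and constants $c_{il}$ to be chosen, put
$$x'_{il}=a_i+l+\varepsilon(c_{il}+\varepsilon)\quad(0\le l\le d_i),\qquad w'_{il}=a_i+l\quad(1\le l\le d_i).$$
Construct $-y$ and $-w''$ in the same way, using $N-m$ strings of total length $b$. Place all strings, at $\varepsilon=0$, at distance at least $2$ from each other and from $z$.

The limit in $s$ keeps the terms of (5) in which the selected points are $w'\cup z_I$, with $|I|=m$. Their shuffle sign is $\operatorname{sgn}I$. Their $h$-factors are
$$\bigl[h(x',w')h(w'',y)h(w'',w')\bigr]\cdot\bigl[h(x'\cup w'',z_I)\,h(z_{I^c},y\cup w')\bigr]\cdot h(z_{I^c},z_I).$$
The first bracket is independent of $I$ and nonzero for small $\varepsilon\ne0$. The second tends to $\prod_{j\in I}\mu_j\prod_{j\notin I}\mu'_j$, with nonzero numbers $\mu_j,\mu'_j$ independent of the constants $c_{il}$.

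In the matrix $\chi(x',w'\cup z_I)$, multiply row $(i,l)$ by $c_{il}+\varepsilon$, and multiply each $w'$-column by $\varepsilon$. Since
$$\chi(x,u)=\frac1{x-u}-\frac1{x-u+1},$$
the column of $w'_{il}$ tends to $e_{(i,l)}-e_{(i,l-1)}$.

In the limiting matrix, replace row $(i,0)$ by the sum of the rows of string $i$. These $m$ rows vanish on the $w'$-columns. The remaining rows form a unitriangular matrix on those columns. Up to a sign independent of $I$, the determinant is therefore
$$\det\Bigl(\sum_lc_{il}\,\chi(a_i+l,z_j)\Bigr)_{1\le i\le m,\ j\in I}.$$

These rows can be prescribed arbitrarily. Indeed,
$$\sum_{l=0}^{p-1}\chi(a_i+l,z_j)=\frac{p}{(a_i-z_j)(a_i+p-z_j)}\qquad(1\le p,j\le N)$$
is a rescaled Cauchy matrix, hence invertible. Choose $c_{il}$ so that $\sum_lc_{il}\chi(a_i+l,z_j)=A_{ij}/\mu_j$.

Since $\chi(u,y)=\chi(-y,-u)$, the second determinant can likewise be given entries $B_{ij}/\mu'_j$. Finally, let $C$ supply the row and column scalings and cancel the sign, the $\Delta$-factors and the first bracket. It is an explicit product of $O(n^2)$ factors. ∎

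We next use the zeros of $h$ to force repeated choices to agree. A *grid* of type $(q,\ell,m_0)$, with $0<m_0<q$, has $\ell$ levels, each containing the same $q$ options. A *choice* is a set of $m_0$ options, selected on every level.

Given grids of types $(q_i,\ell_i,m_i)$, index the columns lexicographically by triples $(i,p,j)$ of grid, level and option. Thus $N=\sum q_i\ell_i$ and $m=\sum m_i\ell_i$. For choices $J=(J_i)$, put $I(J)=\{(i,p,j):j\in J_i\}$.

**Lemma 7 (grids).** Put $z_{ipj}=i\lambda+(\ell_i+1)j+p$. There are an explicit integer matrix $B$, an integer $E$, and explicit nonzero rationals $W_i(J_i)$ such that, for every $A$,
$$\lim_{\lambda\to\infty}\lambda^{-E}\Psi(t)=\sum_J\Bigl(\prod_iW_i(J_i)\Bigr)\,t^{I(J)}\det A_{I(J)}. \tag{9}$$

*Proof.* Let $B$ be block diagonal, with one $(q_i-m_i)\times q_i$ Vandermonde block on the nodes $1,\dots,q_i$ for each level. Then $\det B_{I^c}\ne0$ exactly when $I$ selects $m_i$ options on every level of grid $i$.

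For large $\lambda$, two points differ by $1$ only when they represent the same option on consecutive levels of one grid. So $h(z_{I^c},z_I)\ne0$ exactly when the selection on each level $p+1$ is contained in that on level $p$. The two conditions together force $I=I(J)$.

For such $I$, the $h$-factors between different grids have a leading term independent of $J$. The other $h$-factors, the minor of $B$ and the shuffle sign factor over the grids, up to a constant. These nonzero factors define the $W_i$. ∎

## 7. Proof of Theorem 2(b)

We count the parameters of restricted polynomials, following Nechiporuk's method; compare [17] for determinants.

The claim is trivial for $\nu<144$. Otherwise let $\mu\ge1$ be maximal with $36\mu^24^\mu\le\nu$, and put $q=2^\mu$.

**Determinants have few parameters.** Consider a nonzero polynomial $\det(M_0+\sum_{j=1}^{2\mu}s_jM_j)$ with $\operatorname{rank}M_j\le\rho$ for $j\ge1$. Its degree in each variable is at most $\rho$, so it is nonzero at some $s^0\in\{0,\dots,\rho\}^{2\mu}$. Factor each $M_j$ through $\mathbb C^\rho$. Sylvester's identity then rewrites the polynomial as
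$$c\,\det\bigl(1+\operatorname{diag}((s_j-s_j^0)1_\rho)\,Y\bigr),$$
where $Y$ has size $2\mu\rho$. Consequently, all sums of $R$ such polynomials lie in one closed algebraic cone $Z$ with
$$\dim Z\le R(4\mu^2\rho^2+1).$$

By hypothesis, fixing all but $2\mu$ of the variables $t_j$ in the scalar product gives an element of $Z$. By Section 3 the same holds for $\Phi$ at regular points, and by continuity at all pairwise distinct points. By Lemmas 6 and 7 it holds for (9) whenever $N^2\le\nu$.

**Formula (9) produces every multilinear polynomial.** Take the following grids:

- one of type $(q,\mu+1,1)$, whose choice is an option $\sigma\in\{0,1\}^\mu$;
- one of type $(q,\mu+1,q-1)$, whose choice omits an option $\sigma'\in\{0,1\}^\mu$;
- $2\mu$ of type $(2,1,1)$, whose choices are bits $\beta_p,\beta'_p$ for $1\le p\le\mu$.

Then $N=2q(\mu+1)+4\mu\le6\mu q$, so $N^2\le\nu$. Assign free variables $s_p,s'_p$ to option $1$ of the bit grids, and set all other $t$-variables to $1$.

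Up to column order, let $A$ be block diagonal with the following blocks.

1. For each $p\le\mu$, take a block with two rows, indexed by $0,1$. Option $\sigma$ on level $p$ of the first grid has column $e_{\sigma_p}$. The bit $\beta_p$ has column $e_{1-\beta_p}$. The selected minor is $\pm1$ if $\beta_p=\sigma_p$, and $0$ otherwise.

2. For each $p\le\mu$, take a block with $q$ rows. Level $p$ of the second grid carries the identity matrix. The bit $\beta'_p$ has as its column the indicator vector of the options with $p$th coordinate $\beta'_p$. The selected minor is $\pm1$ if $\beta'_p=\sigma'_p$, and $0$ otherwise.

3. Take one more block with $q$ rows. The last level of the first grid carries an arbitrary $q\times q$ matrix $X$. The last level of the second grid carries the identity. The selected minor is $\pm X_{\sigma'\sigma}$.

Now (9) equals
$$\sum_{\sigma,\sigma'}c_{\sigma\sigma'}X_{\sigma'\sigma}\prod_ps_p^{\sigma_p}(s'_p)^{\sigma'_p},$$
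with nonzero $c_{\sigma\sigma'}$ independent of $X$. Hence $Z$ contains the whole $4^\mu$-dimensional space of multilinear polynomials, and $4^\mu\le5\mu^2R\rho^2$.

Maximality of $\mu$ gives $4^\mu>\nu/(144(\mu+1)^2)$. Also $\mu+1\le\frac12\log_2\nu$. Therefore
$$R\rho^2\ge\frac{\nu}{720\,\mu^2(\mu+1)^2}\ge\frac{\nu}{45\,(\log_2\nu)^4}. \qquad ∎$$

## 8. Proof of Theorem 3

We reduce from the permanent of a $q\times q$ zero-one matrix $(a_{ij})$, $q\ge2$, which is #P-hard [18].

The outputs in Theorem 3 are rational, by symmetry in the roots of $P,Q_x,Q_y$. They have polynomial bit length. Indeed, clearing the denominators of the $\mathsf R$-matrices leaves an integer polynomial in the parameters, of polynomial degree and with coefficients of polynomial bit length.

We compute limits by interpolation. A rational function of one variable of degree at most $d$ can be recovered by linear algebra from $2d+1$ values. Its limits at $0$ and $\infty$ can then be read off. Below, each degree is polynomially bounded, and only polynomially many recognizable parameter values are inadmissible. So we can sample at integers of polynomial size. The interpolations are nested to a fixed depth, so the reduction takes polynomial time.

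**Step 1: the permanent from $\Psi$.** Use $q$ grids of type $(q,2,1)$ and put $t=1$. Give $A$ the columns
$$A_{(i,1,j)}=\frac{a_{ij}}{W_i(\{j\})}\,e_j,\qquad A_{(i,2,j)}=e_{q+j}.$$
A choice $i\mapsto j(i)$ contributes to (9) only if it is a permutation. Its sign then occurs twice and cancels, a familiar device (compare [19]). So (9) is $\pm\operatorname{per}(a)$. The degree of $\Psi$ in $\lambda$ is at most $N^2$, where $N=2q^2$.

**Step 2: $\Psi$ from $\Phi$ at distinct rational points.** Apply Lemma 6 with $k=b=N^2$. As a rational function, $\Phi$ has degree $O(n^2)$. Hence the degrees in $s$ and $\varepsilon$ are polynomial.

**Step 3: passage to regular points.** Shift the $j$th of the $2n$ points by $js$, and let $s\to0$. The shifted list is regular for all but $O(n^2)$ values of $s$.

It remains to compute $\Phi(x',y|u)$ at regular rational points, with rational $t$, from either oracle.

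**Step 4: problem (b).** Take $x=x'\cup y$. Prescribe $r=0$ on $x'$, $r=s$ on $y$, and $r(u_j)=t_j$. Interpolation gives a monic $P\in\mathbb Q[z]$ of degree $4n$ with these values. By (4), $S_n$ has degree at most $b$ in $s$, and its coefficient of $s^b$ is $f(x',y)\Phi$. Since $f(x',y)\ne0$, this proves (b).

**Step 5: problem (a).** For rational $\delta\ne0,\pm1$, solve (6) for $Q_x\in\mathbb Q[z]$. By Cramer's rule its coefficients are rational functions of $\delta$, of degree at most $2b$ and with a common denominator.

We need unique solvability, regularity of $x\cup u$, and disjointness of $x$ and $y$. These conditions are the nonvanishing of a determinant and of resultants, all of polynomial degree in $\delta$. They hold for small $\delta\ne0$ by Lemma 5. So they exclude only polynomially many values.

The Chinese remainder theorem gives a monic $P\in\mathbb Q[z]$ of degree $4n$ with
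$$P\equiv1\pmod{Q_xQ_u},\qquad P(u_j+1)=t_j,$$
$$P(z+1)\equiv-\delta\,\frac{Q_x(z+1)\,Q_y(z-1)}{Q_x(z-1)\,Q_y(z)}\pmod{Q_x(z)}.$$
The moduli are coprime and the denominator is invertible, by the conditions just checked. The last congruence is the first set of equations in (1). We thus have a valid input for (a), with $\alpha=\delta$ and $\kappa=\delta^{-2}$.

For $v=(w,\dots,bw)$, the degree of $S_{n,b}$ in $w$ is at most $nb$. Interpolation and Lemma 4 give $S_n(x(\delta)|u)$.

Finally, substitute $\omega_j=\delta f(y,x_j)$ in (4) and multiply by $\prod_jQ_u(x_j)Q_y(x_j)$. The result is symmetric in $x$, so its simple poles at $x_i=x_j$ cancel. It is a polynomial of degree at most $n+b$ in each $x_j$ and at most $n$ in $\delta$. It therefore has degree at most $n+b$ in the coefficients of $Q_x$, as does the multiplier. Hence $S_n(x(\delta)|u)$ is a rational function of $\delta$ of polynomial degree. Interpolation and Lemma 5 give $\Phi$, which proves (a). ∎
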